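# The planted $k$-factor problem: optimal error, recovery threshold and critical behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-regular graph is hidden in a random graph of average degree $c$. The edge weights have density $\hat p$ on the hidden edges and $p$ on the others. Sicuro and Zdeborová argued that full recovery by maximum likelihood ends when $\varepsilon=\ln[ck(\int\sqrt{p\hat p})^2]$ becomes positive. We prove, for every $k$ and arbitrary weights, that this is the threshold for full recovery by any estimator, and we determine what happens beyond it. The optimal error converges to the value given by the cavity equations, is attained by belief propagation, and is continuous in $c$. Near the threshold, the optimal error and the maximum likelihood error are both of order $\varepsilon^{-3/2}\exp(-\pi\sigma/(2\sqrt\varepsilon))$, with an explicit $\sigma$. The only exception is $\sigma=0$, where they are of order $\varepsilon^2$.

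## 1. Introduction

Many inference problems on large random graphs pass from full to partial recovery at a sharp value of the noise. The cavity method predicts where this happens, how large the error is afterwards, and what the order of the transition is. These predictions are delicate to justify when the signal obeys hard constraints, since such constraints carry information over long distances.

The planted $k$-factor problem of Sicuro and Zdeborová [1] is of this kind. A spanning $k$-regular graph, with weights drawn from $\hat p$, is concealed by random edges of average degree $c$, with weights drawn from $p$. The case $k=1$ is the planted matching problem [2], and $k=2$ is a relaxation of hidden Hamiltonian cycle recovery [3]. Put

$$\Lambda=\sqrt{ck}\int\sqrt{p(w)\hat p(w)}\,dw,\qquad \varepsilon=2\ln\Lambda. \tag{1}$$

The main result of [1] is a heuristic argument placing the transition of the block Maximum A Posteriori (MAP) estimator at $\Lambda=1$. That paper leaves open a proof, the threshold of the optimal estimator (the symbol MAP), and the possibility of first order transitions.

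Most rigorous work concerns $k=1$. Moharrami, Moore and Xu [4] analysed the block MAP for exponential weights of rate $\lambda$ on the complete graph. Semerjian, Sicuro and Zdeborová [5] predicted the general threshold and found a transition of infinite order in the exponential model. Ding, Wu, Xu and Yang [6] proved the threshold for $k=1$. For the exponential model they placed the optimal error between $e^{-C/\sqrt{4-\lambda}}$, with $C$ unspecified, and $C(4-\lambda)^{-3}e^{-2\pi/\sqrt{4-\lambda}}$. They expected infinite order for other weights as well. They also noted that the positive half of the criterion extends to all $k$, and left its converse open.

Without weights, Gaudio, Sandon, Xu and Yang [7] proved the threshold $ck=1$ for all $k$, and listed the weighted case as open. Their analysis of pruning gives an error $O(\varepsilon^2)$. For $k=1$, Chen, Dhara and Lonkar [8] computed the smaller error of a randomized block MAP, while the lower bound in [6] is $\Omega(\varepsilon^8)$. Hou and Liu [9] treat general weighted structures on a logarithmic scale, which does not resolve the value of $c$. Locality of the posterior has been studied for geometric matchings in [10].

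In this paper we prove three statements for every $k$ and arbitrary $p,\hat p$.

1. The optimal error converges to the cavity prediction $\varrho_*$, which belief propagation (BP) attains. This limit is continuous in $c$.
2. Full recovery is possible if and only if $\Lambda\le1$, and the two MAP estimators have the same threshold.
3. Let $\sigma^2$ be the variance of $\ln(\hat p/p)$ under the density proportional to $\sqrt{p\hat p}$. As $\varepsilon\downarrow0$, both errors are within constant factors of
$$\varepsilon^{-3/2}\exp\Big(-\frac{\pi\sigma}{2\sqrt\varepsilon}\Big)\quad\text{if }\sigma>0,\qquad\qquad \varepsilon^2\quad\text{if }\sigma=0. \tag{2}$$

To our knowledge, the first and third statements are new even for $k=1$.

Section 2 defines the model. Section 3 sets up the cavity equations and shows that they have at most one nontrivial solution. Section 4 proves that they give the optimal error (Theorem 1). Section 5 derives the threshold and the law (2) (Theorem 2). Section 6 treats exponential weights, the complete graph and Hamiltonian cycles, and Section 7 lists what remains open.

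## 2. Definitions

### 2.1 Planting a $k$-factor

Fix $k\ge1$, $c>0$ and two probability densities $p,\hat p$ with respect to a common measure $dw$. For $kN$ even, let $F$ be a uniform $k$-regular simple graph on $N$ vertices, with independent weights of density $\hat p$. Every other pair of vertices independently becomes an edge with probability $c/N$, and then receives a weight of density $p$. We observe the resulting weighted graph $G$. The *label* of an edge is 1 if it is planted and 0 otherwise.

As in [1], we write $\Gamma=\{p\hat p>0\}$, $\mu=\int_\Gamma p$ and $\hat\mu=\int_\Gamma\hat p$. We assume $\Lambda>0$, since otherwise the weights identify $F$.

### 2.2 The inference problem

The error of an estimator $\hat F$ is $|F\triangle\hat F|/(kN)$. The *score* of a weight is

$$\xi(w)=\ln\frac{k\hat p(w)}{c\,p(w)}\in[-\infty,+\infty].$$

An infinite score identifies the label. The block MAP is a $k$-factor of $G$ that respects these known labels and maximizes the sum of its finite scores, with ties broken arbitrarily. The symbol MAP keeps the edges whose posterior probability exceeds $1/2$. Their expected errors are $\varrho^{\rm(b)}_N$ and $\varrho^{\rm(s)}_N$. No estimator has expected error below $\varrho^{\rm(s)}_N$.

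From now on, $\xi$ without an argument is the score of a random weight with density proportional to $\sqrt{p\hat p}$. Its variance is $\sigma^2$. For $f\ge0$,

$$\int_\Gamma cp(w)\,e^{\xi(w)/2}f(\xi(w))\,dw=\int_\Gamma k\hat p(w)\,e^{-\xi(w)/2}f(\xi(w))\,dw=\Lambda\,\mathbb Ef(\xi). \tag{3}$$

## 3. Cavity equations

### 3.1 The limiting tree

The neighbourhood of fixed depth of a random edge converges in total variation to the following tree. A vertex entered through an edge of label $m$ has $k-m$ planted children and a Poisson($c$) number of non-planted children, with independent weights. For a bounded function $\phi$ of such a neighbourhood,

$$\frac1N\,\mathbb E\sum_{e\in G}\phi(e)\longrightarrow\frac k2\,\mathbb E[\phi\mid\text{planted root}]+\frac c2\,\mathbb E[\phi\mid\text{non-planted root}]. \tag{4}$$

### 3.2 Recursive distributional equations

A *channel* is a pair $(P_0,P_1)$ of laws for an observation, given the label 0 or 1. Its *risk curve* is

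$$\mathcal R(t)=\int\min(dP_0,\,t\,dP_1),\qquad t>0.$$

This curve is concave, nondecreasing, and at most $\mathcal R_0(t)=\min(1,t)$. Blackwell's theorem [11] states that $\mathcal R\ge\mathcal R'$ pointwise if and only if the first channel can be simulated from the second by a Markov kernel. We therefore identify channels with their risk curves. For $\theta\in[0,1]$, the channel $\theta\mathcal R$ is obtained from $\mathcal R$ by also revealing the label with probability $1-\theta$.

Suppose that we see the weight of each child edge of a vertex, together with an output of $\mathcal R$ on its label. This is a channel for the label of the parent edge, which we call $T\mathcal R$. The map $T$ is monotone, because a kernel can be applied to each child separately.

To compute $T$, set $\Pi_1=\hat p\,dw\otimes P_1$ and $\Pi_0=cp\,dw\otimes P_0$. Given the data of $d$ children, let $a_i\in[0,\infty]$ be the value of $d\Pi_1/d\Pi_0$ at child $i$. Let $X_i$ be independent Bernoulli variables with odds $a_i$, and put $\pi_r=\mathbb P(\sum_iX_i=r)$.

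With $r$ planted children, the data have density $e^{-c}r!\,\pi_r$ with respect to $\sum_d(\Pi_0+\Pi_1)^{\otimes d}/d!$. Given the data, the labels have the law of $(X_i)$ conditioned on $\sum_iX_i=r$. In particular,

$$T\mathcal R(t)=e^{-c}(k-1)!\sum_{d}\frac1{d!}\int\min(k\pi_k,\,t\pi_{k-1})\,d(\Pi_0+\Pi_1)^{\otimes d}. \tag{5}$$

The likelihood ratio $Y=dP_0/dP_1$ thus evolves by

$$Y=\frac{k\pi_k}{\pi_{k-1}},\qquad a_i=\frac{\hat p(w_i)}{c\,p(w_i)\,Y_i}. \tag{6}$$

These are the BP equations of [1] for the symbol MAP, whose cavity field is $-\ln Y$ up to an additive constant. We start them from $Y=1$, and declare an edge $ij$ planted when $e^{\xi(w_{ij})}>Y_iY_j$.

By (4), the best error obtainable from the weight of an edge and one output of $\mathcal R$ at each endpoint is

$$\mathcal E(\mathcal R)=\frac1{2k}\int dw\int\min\big(k\hat p(w)\,dP_1^{\otimes2},\ cp(w)\,dP_0^{\otimes2}\big). \tag{7}$$

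This functional is monotone, and $\mathcal E(\theta\mathcal R)=\theta^2\mathcal E(\mathcal R)$.

After $n$ iterations, BP has limiting error $\mathcal E(\mathcal R_n)$, where $\mathcal R_n=T^n\mathcal R_0$. By martingale convergence, $\mathcal R_n$ decreases to the risk curve $\mathcal R_*$ of the infinite tree, which satisfies $T\mathcal R_*=\mathcal R_*$. For the same reason,

$$\mathcal E(\mathcal R_n)\downarrow\varrho_*:=\mathcal E(\mathcal R_*).$$

### 3.3 Hard fields and uniqueness

Let $q(\mathcal R)=\mathcal R(\infty)=P_0(Y<\infty)$ and $\hat q(\mathcal R)=\lim_{t\to0}\mathcal R(t)/t=P_1(Y>0)$. Under label 1, $Y>0$ exactly when some non-planted child has $a_i>0$. Under label 0, $Y<\infty$ exactly when some planted child has $a_i<\infty$. This gives the hard field equations

$$\hat q(T\mathcal R)=1-e^{-c\mu\,q(\mathcal R)},\qquad q(T\mathcal R)=1-\big(1-\hat\mu\,\hat q(\mathcal R)\big)^k. \tag{8}$$

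The next lemma says that $T$ is strictly sublinear. Comparison of channels was used to prove uniqueness for the Ising cavity equations by Yu and Polyanskiy [12].

**Lemma 1.** For $\theta\in(0,1)$ we have $T(\theta\mathcal R)\ge\theta\,T\mathcal R$. If $\mathcal R\ne0$, there is $\theta'>\theta$ such that $T^2(\theta\mathcal R)\ge\theta'\,T^2\mathcal R$.

*Proof.* Fix data with $\pi_k\pi_{k-1}>0$. Reveal the labels in a random set $A$, which contains each child independently with probability $1-\theta$. Let $Q_r$ be the law of what is revealed, given $\sum_iX_i=r$.

For fixed $A$, the ratio $Q_k/Q_{k-1}$ is a nondecreasing function of $S_A=\sum_{i\in A}X_i$, because the law of $\sum_{i\notin A}X_i$ is log-concave. Hence $S_A$ is stochastically larger under $Q_k$, and the total variation distance for this $A$ is

$$\max_r\big[Q_k(S_A\ge r)-Q_{k-1}(S_A\ge r)\big]\le\mathbb E_{Q_k}S_A-\mathbb E_{Q_{k-1}}S_A.$$

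The right side averages to $1-\theta$ over $A$. Thus $\sum\min(Q_k,Q_{k-1})\ge\theta$, where the sum runs over outcomes, and

$$\sum\min(k\pi_kQ_k,\ t\pi_{k-1}Q_{k-1})\ge\theta\min(k\pi_k,\ t\pi_{k-1}). \tag{9}$$

Integrating as in (5) proves the first claim.

Now let $\mathcal R\neq0$ and fix $t$. For some $a_0>0$, the set $\{a_0\le a<\infty\}$ has positive measure. If all $d$ children lie in it, then $k\pi_k/\pi_{k-1}\ge(d-k+1)a_0$, which exceeds $t$ for large $d>k$.

Some child is strictly more likely to be planted when the sum is $k$ than when it is $k-1$. The outcome in which only this child is revealed, with label 0, has $Q_{k-1}>Q_k>0$. It makes (9) strict. Hence $T(\theta\mathcal R)(t)>\theta\,T\mathcal R(t)$ for every $t$.

Since $T\mathcal R\ne0$ by (8), we get $T^2(\theta\mathcal R)\ge T(\theta\,T\mathcal R)>\theta\,T^2\mathcal R$ on $(0,\infty)$. The two compositions of the maps in (8) are strictly concave and vanish at 0. So the continuous ratio $T^2(\theta\mathcal R)/T^2\mathcal R$ also has limits larger than $\theta$ at $0$ and $\infty$. Its infimum therefore exceeds $\theta$. ∎

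Now reveal each label of the tree, except that of the root, independently with probability $s$. This replaces $T$ by $T_s\mathcal R=T((1-s)\mathcal R)$. Let $\varrho_*(s)\le\varrho_*$ be the decreasing limit of $\mathcal E(T_s^n\mathcal R_0)$.

**Lemma 2.** The map $T$ has no nonzero fixed point other than $\mathcal R_*$. Moreover, $\varrho_*(s)\to\varrho_*$ as $s\to0$.

*Proof.* A nonzero fixed point $\mathcal R$ satisfies $\mathcal R(1)\,\mathcal R_*\le\mathcal R\le\mathcal R_*$. If $\theta=\inf\mathcal R/\mathcal R_*$ were less than 1, Lemma 1 would give $\mathcal R=T^2\mathcal R\ge\theta'\mathcal R_*$, a contradiction.

For the second claim, assume $\mathcal R_*\ne0$ and fix $\theta<1$. For small $s$, Lemma 1 gives

$$T_s^2(\theta\mathcal R_*)\ge(1-s)^2\,T^2(\theta\mathcal R_*)\ge(1-s)^2\theta'\mathcal R_*\ge\theta\mathcal R_*.$$

Hence $T_s^{2n}\mathcal R_0\ge\theta\mathcal R_*$ for all $n$, and $\varrho_*(s)\ge\theta^2\varrho_*$. ∎

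## 4. Exactness of the cavity prediction

The usual way to bound the error from below is to reveal all labels far from an edge. Here this gives nothing, since on a tree the degree constraints then determine every label. We first delete a few edges, which softens the constraints, and show that the deletion costs little information.

### 4.1 Thinning the graph

Fix a small $\eta>0$. Put $\eta(w)=1$ if $1/\eta<e^{\xi(w)}<\infty$, and $\eta(w)=\eta$ otherwise. Then $\bar\eta=\int\eta(w)\hat p(w)\,dw$ tends to 0 with $\eta$.

Let $D$ contain each edge of $F$ independently with probability $\bar\eta$, and let $M=F\setminus D$. The thinned graph $G'$ contains $M$, with weights of density $(1-\eta(w))\hat p(w)/(1-\bar\eta)$. Each pair outside $M$ is independently an edge of $G'$ with weight in $dw$, with probability $(1-\eta(w))\,cp(w)\,dw/N$. The labels in $G'$ are $m_e=\mathbb I(e\in M)$.

The local limit of $G'$ is the tree of Section 3.1, with each edge deleted with probability $\eta(w)$.

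From $(G',D)$ one can simulate $G$ without knowing $M$. Overwrite the pairs of $D$ with weights of density $\eta(w)\hat p(w)/\bar\eta$, and add the missing non-planted edges independently on the remaining empty pairs. Consequently, $kN\varrho_N^{\rm(s)}$ is at least the minimal expected number of errors in estimating $(m_e)$ from $(G',D)$.

Let $d_i=k-\deg_M(i)$. Given $M$, the graph $D$ is uniform on the set $\mathcal C(M)$ of simple graphs with degrees $(d_i)$ that share no edge with $M$. The enumeration theorem of Bender and Canfield and of McKay [13] states that, for fixed $k$ and uniformly as $|D|=\frac12\sum_id_i\to\infty$,

$$|\mathcal C(M)|=\frac{(2|D|-1)!!}{\prod_id_i!}\,e^{-J_1-J_1^2-J_2+o(1)},\qquad J_1=\sum_i\frac{d_i(d_i-1)}{4|D|},\quad J_2=\sum_{ij\in M}\frac{d_id_j}{2|D|}. \tag{10}$$

Both $J_1$ and $J_2$ are bounded in terms of $k$.

### 4.2 The deleted edges carry little information

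Let $O_s^e$ consist of $G'$ and of the labels of a random set of edges, in which each edge other than $e$ is included independently with probability $s$. Define

$$\mathrm{Err}_s=\mathbb E\sum_{e\in G'}\min_{m\in\{0,1\}}\mathbb P(m_e=m\mid O_s^e).$$

Revealing a few labels in order to use the chain rule is a device from [14, 15].

**Lemma 3.** Let $H_\eta$ be the entropy of $\mathrm{Bin}(k,\bar\eta)$. Then

$$kN\varrho^{\rm(s)}_N\ge\mathrm{Err}_s-N\sqrt{\frac{(k+c)(H_\eta+o(1))}{4s}}.$$

*Proof.* There are at most $(2|D|-1)!!/\prod_id_i!$ simple graphs with degrees $d=(d_i)$. By (10), $H(D\mid d)-H(D\mid M)=O(1)$; when $|D|$ is bounded the corresponding bound is trivial. The mutual information therefore satisfies

$$I(M;D)=H(d)+H(D\mid d)-H(D\mid M)\le NH_\eta+O(1). \tag{11}$$

Since $D$ and $G'$ are independent given $M$, we have $I(M;D\mid G')\le I(M;D)$. Order the edges of $G'$ by independent uniform times in $[0,1]$. The chain rule gives

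$$I(M;D\mid G')=\int_0^1\mathbb E\sum_{e\in G'}I(m_e;D\mid O^e_{s'})\,ds',$$

where each term is computed at fixed $G'$ and then averaged. For some $s'\le s$, the integrand is at most $I(M;D)/s$.

Apply Pinsker's inequality and then the Cauchy–Schwarz inequality, noting that $G'$ has at most $(k+c)N/2$ edges on average. This gives

$$\mathbb E\sum_{e\in G'}\big|\mathbb P(m_e=1\mid O^e_{s'},D)-\mathbb P(m_e=1\mid O^e_{s'})\big|\le\sqrt{\frac{(k+c)N\,I(M;D)}{4s}}.$$

So knowledge of $D$ lowers $\mathrm{Err}_{s'}$ by at most this amount. Finally, $\mathrm{Err}_{s'}\ge\mathrm{Err}_s$, and $(O^e_{s'},D)$ contains $(G',D)$. ∎

### 4.3 The thinned posterior is local

The posterior on $G'$ is locally a monomer–dimer model with capacities. Decay of correlations in such models goes back to Heilmann and Lieb [16]; see [17, 18] for arguments close to the one below.

**Lemma 4.** $\displaystyle\liminf_{N\to\infty}\frac{\mathrm{Err}_s}{kN}\ge\varrho_*(s)-\frac{\bar\eta}2$.

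*Proof.* Call a label *known* if it is revealed or if its score is infinite. Among the sets $M$ that agree with the known labels, the posterior is proportional to

$$|\mathcal C(M)|\,\bar\eta^{|D|}\prod_f\frac{N\hat p(w_f)}{cp(w_f)},$$

where $f$ runs over the edges of $M$ with unknown label.

Take an edge $e$ of finite score whose depth-$n$ neighbourhood is a tree $\mathcal T$. Condition also on all labels outside $\mathcal T$. We have $2|D|/(kN)\to\bar\eta$ in probability, and relabelling $\mathcal T$ changes $J_1,J_2$ by $o(1)$. By (10), the conditional law on $\mathcal T$ is within $o(1)$ of the law proportional to

$$\prod_fz_f^{m_f}\prod_i\frac{\mathbb I(d_i\ge0)}{d_i!},\qquad z_f=\frac{e^{\xi(w_f)}}{(k\bar\eta)^2}\le\bar z:=\frac1{\eta(k\bar\eta)^2}. \tag{12}$$

The marginal of (12) at $e=ij$ has odds $z_ex_ix_j$, with messages $x$ computed as follows. At a vertex $i$, let $\kappa$ be $k$ minus the number of known or conditioned planted edges, not counting the edge toward the root. For a child edge $f$ of unknown label, leading to a vertex $i'$, put $a_f=z_fx_{i'}$. Then

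$$x_i=\frac{Z_{\kappa-1}}{Z_\kappa},\qquad\text{where}\quad\sum_{r\ge0}Z_rt^r=e^t\prod_f(1+a_ft)$$

and $Z_{-1}=0$. If $\kappa=0$ then $x_i=0$, so suppose $\kappa\ge1$.

The generating function is a limit of real-rooted polynomials. By Newton's inequalities, $rZ_r/Z_{r-1}$ is nonincreasing in $r$. Expanding the product also gives $\sum_fa_f\,\partial_{a_f}Z_r=rZ_r-Z_{r-1}\ge0$. These two facts imply

$$\frac{\kappa}{1+\sum_fa_f}\le x_i\le\kappa.$$

Newton's inequalities for the product without the factor $f$ show that $x_i$ is nonincreasing in $a_f$. Therefore, if $i$ has $n_i$ children,

$$\sum_f\Big|\frac{\partial\ln x_i}{\partial\ln a_f}\Big|=1-\frac{Z_{\kappa-1}}{Z_\kappa}+\frac{Z_{\kappa-2}}{Z_{\kappa-1}}\le1-\frac{x_i}\kappa\le\vartheta(n_i):=1-\frac1{1+k\bar zn_i}.$$

The outside labels affect only the messages at depth $n$, which lie in $[0,k]$. Let $\Delta_i$ be the oscillation of $\ln x_i$ as these messages vary, with $\Delta_i=0$ if $\kappa=0$. At depth $n-1$ we have $\Delta_i\le\ln(1+k\bar zn_i)$. At smaller depths we have $\Delta_i\le\vartheta(n_i)\max_{i'}\Delta_{i'}$, the maximum being over children.

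By dominated convergence, there is an exponent $r$ such that $\mathbb E[n_i\vartheta(n_i)^r]\le1/2$ in the limiting tree, for either label of the parent edge. Bounding the maximum of the $\Delta_{i'}^r$ by their sum gives $\mathbb E\Delta^r=O(2^{-n})$ at the endpoints of $e$.

Now average over the outside labels. The posterior $\mathbb P(m_e=1\mid O_s^e)$ is approximated in mean by a function of the observed depth-$n$ neighbourhood, with an error that vanishes as $N\to\infty$ and then $n\to\infty$. Thresholding this function gives a local rule that attains $\mathrm{Err}_s/(kN)$ in the same limit.

The two thinned subtrees below $e$ can be simulated from the unthinned ones. Thinning the root edge inserts a factor $1-\eta(w)$ in (7), which costs at most $\bar\eta/2$. So every local rule has limiting error at least $\varrho_*(s)-\bar\eta/2$. ∎

### 4.4 The optimal error

**Theorem 1.** For all $k$, $c$, $p$ and $\hat p$,

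$$\lim_{N\to\infty}\varrho^{\rm(s)}_N=\varrho_*.$$

The expected error of BP after $n$ iterations tends to $\varrho_*$ as $N\to\infty$ and then $n\to\infty$. The function $c\mapsto\varrho_*$ is nondecreasing and continuous.

*Proof.* BP gives $\limsup\varrho^{\rm(s)}_N\le\mathcal E(\mathcal R_n)$ for every $n$. For the converse, combine Lemmas 3 and 4 and let $\eta\to0$ at fixed $s$. This gives $\liminf\varrho^{\rm(s)}_N\ge\varrho_*(s)$. Now let $s\to0$ and use Lemma 2.

The limit is nondecreasing in $c$, since the observer can add non-planted edges. It is the infimum of the functions $\mathcal E(\mathcal R_n)$, which are continuous in $c$, so it is right-continuous.

For left-continuity, reveal labels with probability $s$ and delete the edges found to be non-planted. This simulates the subtrees with parameter $(1-s)c$. By (7), the limit at $(1-s)c$ is at least $(1-s)\varrho_*(s)$, and Lemma 2 applies. ∎

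## 5. The threshold and the critical behaviour

The transition is governed by the linear operator

$$\mathcal Kf(x)=\Lambda\,\mathbb Ef(\xi-x).$$

Its relation to front propagation was recognized in [5, 1]. The cosine profile used below is that of Brunet and Derrida [19], made rigorous for killed branching random walks in [20, 21].

### 5.1 A scalar inequality

For a channel $\mathcal R$, put $u(x)=e^{-x/2}\mathcal R(e^x)$. Let $\nu$ be the image of the measure $\sqrt{dP_0\,dP_1}$ under $\ln Y$, and let $\varphi(x)=e^{-|x|/2}$. The identity $\min(a,b)=\sqrt{ab}\,\varphi(\ln(a/b))$ gives

$$u=\nu*\varphi,\qquad\mathcal E(\mathcal R)=\frac\Lambda{2k}\,\mathbb E\,(\nu*u)(\xi). \tag{13}$$

In particular, $u(x')\ge\varphi(x'-x)\,u(x)$ for all $x,x'$. We write $u_n$ and $u_*$ for the functions associated with $\mathcal R_n$ and $\mathcal R_*$. Note that $u_0=\varphi$.

**Lemma 5.** If $0\le v\le\mathcal Ku_n(x)$, then $u_{n+1}(x)\ge v-2v^2\cosh(x/2)$.

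*Proof.* Put $t=e^x$. By (3), the measure $\min(k\Pi_1,t\Pi_0)$ has mass

$$\int_\Gamma t\,cp(w)\,\mathcal R_n(e^{\xi(w)}/t)\,dw=e^{x/2}\mathcal Ku_n(x).$$

Choose a measure $\Pi$ below it, of mass $r=e^{x/2}v$. Consider the measure on configurations of children that superposes $k-1$ points from $\Pi_1-\Pi/k$, one point from $\Pi$, and a Poisson process of intensity $\Pi_0-\Pi/t$. Multiply it by $e^{-r/t}$.

This measure is dominated by the law given label 0: exactly one of the $k$ planted children comes from $\Pi/k$, and no non-planted child comes from $\Pi/t$. It is also dominated by $t$ times the law given label 1: no planted child comes from $\Pi/k$, and exactly one non-planted child comes from $\Pi/t$. Its mass is thus a lower bound for the risk:

$$\mathcal R_{n+1}(t)\ge r(1-r/k)^{k-1}e^{-r/t}\ge r(1-r-r/t).$$

Divide by $e^{x/2}$. ∎

### 5.2 Two comparison functions

In Sections 5.2–5.4 we assume

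$$\mathbb Ee^{|\xi|/4}\le K,\qquad\sigma\ge1/K, \tag{14}$$

and that $\varepsilon>0$ is small. All constants depend only on $k$ and $K$.

The moment condition serves only to make the constants uniform. Indeed, (3) gives $\mathbb Ee^{|\xi|/4}\le(k+c)/\Lambda$. For fixed $p,\hat p$ with $\sigma>0$, condition (14) therefore always holds near the critical value of $c$.

The next lemma involves only the law of $\xi$ and the number $\Lambda=e^{\varepsilon/2}$.

**Lemma 6.** There are $x_0=O(1)$, $\ell=\frac{\pi\sigma}{2\sqrt\varepsilon}+O(1)$, and functions $0\le f_\pm\le C(1+h)$, where $h(x)=(\ell-|x-x_0|)_+$, with the following properties.

(a) The function $f_-$ vanishes for $|x-x_0|>\ell+1$ and is at least $\ell/3$ for $|x-x_0|\le\ell/2$. Wherever $f_->0$, we have $\mathcal Kf_-\ge f_-+C_0^{-1}e^{-h/8}$.

(b) The function $f_+$ is 2-Lipschitz and at least 1. For $|x-x_0|\le\ell-C_0$, we have $\mathcal Kf_+\le f_+$.

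*Proof.* For small $\gamma$,

$$\ln|\mathbb Ee^{i\gamma\xi}|=-\tfrac12\sigma^2\gamma^2+O(\gamma^4),\qquad\arg\mathbb Ee^{i\gamma\xi}=\gamma\,\mathbb E\xi+O(\gamma^3).$$

We can thus choose $\gamma=(\sqrt\varepsilon/\sigma)(1+O(\varepsilon))$ and $x_0$ so that $\zeta=\xi-2x_0$ satisfies $\Lambda\,\mathbb Ee^{i\gamma\zeta}=1$ and $\mathbb E\zeta=O(\varepsilon)$. Put $\ell=\pi/(2\gamma)$.

In the coordinate $y=x-x_0$ we have $\mathcal Kf(y)=\Lambda\,\mathbb Ef(\zeta-y)$. Define

$$g(y)=\frac{\cos\gamma y}\gamma,\qquad\chi(y)=\frac{\cosh(y/8)}{\cosh(\ell/8)}.$$

Then $\mathcal Kg=g$ and $|g(y)|\le\big||y|-\ell\big|$. The function $\chi$ is within a factor 2 of $e^{(|y|-\ell)/8}$.

We have $e^z\ge1+z+\frac12z^2e^{-|z|}$. By Cauchy–Schwarz, $\mathbb E[\zeta^2e^{-|\zeta|/8}]\ge\sigma^4/\mathbb E[\zeta^2e^{|\zeta|/8}]$. Hence $\mathbb Ee^{\pm\zeta/8}\ge1+\alpha$ for a constant $\alpha>0$, and

$$\mathcal K\chi\ge(1+\alpha)\chi.$$

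Also $\chi(\zeta-y)\le e^{|\zeta|/8}\chi(y)$. With (14), this gives

$$\mathcal K\big(\chi\,\mathbb I_{|\cdot|>y_1}\big)(y)\le Ce^{-(y_1-|y|)/8}\chi(y)\qquad\text{for }|y|\le y_1. \tag{15}$$

*Construction of $f_-$.* Take a large constant $C_1$ and put $\beta=\frac12e^{-(C_1+1)/8}$. For small $\varepsilon$, we have $g+\beta\chi\le0$ on $\ell+1\le|y|\le\ell+1+C_1$. Let $f_-=(g+\beta\chi)_+\,\mathbb I_{|y|\le\ell+1}$.

Since $g\le0$ on $\ell\le|y|\le3\ell$, and $g\le C\chi$ beyond, the following holds everywhere:

$$f_-\ge g+\beta\chi-\beta\chi\,\mathbb I_{|y|>\ell+1+C_1}-C\chi\,\mathbb I_{|y|>3\ell}.$$

For $|y|\le\ell+1$, (15) then gives

$$\mathcal Kf_-\ge g+\beta\chi+\big(\alpha\beta-C\beta e^{-C_1/8}-Ce^{-\ell/4}\big)\chi.$$

Choosing $C_1$ large and then $\varepsilon$ small makes the bracket at least $\alpha\beta/2$. Finally, $g\ge\sqrt2\,\ell/\pi$ on $|y|\le\ell/2$.

*Construction of $f_+$.* Let $f_+=g-\chi$ on $|y|\le\ell-3$, and extend it continuously by a constant. On that interval $g\ge2$ and $\chi\le1$, and both functions are 1-Lipschitz. Outside it, $f_+-(g-\chi)\le C\chi$. For $|y|\le\ell-C_0$, (15) gives

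$$\mathcal Kf_+\le g-\chi-\big(\alpha-Ce^{-C_0/8}\big)\chi.$$

This is at most $f_+$ when $C_0$ is large. ∎

### 5.3 Lower bound for the symbol MAP

Put $A=A_0e^{-\ell/2}$, where $A_0$ is a small constant. We show by induction that $u_n\ge Af_-$.

On the support of $f_-$ we have $\cosh(x/2)\le Ce^{(\ell-h)/2}$. This gives $Af_-\le\varphi=u_0$ for small $A_0$. For the inductive step, at a point where $f_->0$, apply Lemma 5 with $v=A(f_-+C_0^{-1}e^{-h/8})$. The loss satisfies

$$2v^2\cosh(x/2)\le CAA_0(1+h)^2e^{-h/2}\le AC_0^{-1}e^{-h/8}$$

for small $A_0$. Hence $u_{n+1}\ge Af_-$.

It follows that $u_*\ge b:=A\ell/3$ on the interval $S=[x_0-\ell/2,\,x_0+\ell/2]$. For every $x$,

$$u_*(x)\ge b\,e^{-\operatorname{dist}(x,S)/2}\ge\tfrac b4\,(\varphi*\mathbb I_S)(x).$$

Convolving with $\nu$ and using (13), we obtain

$$(\nu*u_*)(z)\ge\tfrac b4\,(u_**\mathbb I_S)(z)\ge\tfrac{b^2}4\big(\ell-|z-2x_0|\big).$$

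Since $\mathbb E|\xi-2x_0|=O(1)$, the second formula in (13) gives

$$\varrho_*\ge C^{-1}\ell^3e^{-\ell}. \tag{16}$$

### 5.4 Upper bound for the block MAP

We use vertex potentials, as in linear programming duality for $k$-factors [22, 3]. Our potentials are local and confined to an interval. They certify that $F$ is optimal with a margin $\delta$ per edge, up to a small total violation.

Put $\delta=\varepsilon^{3/2}$, and apply Lemma 6 to the operator $\mathcal K'=e^{3\delta}\mathcal K$. This replaces $\varepsilon$ by $\varepsilon+6\delta$, so that still $\ell=\frac{\pi\sigma}{2\sqrt\varepsilon}+O(1)$. Let $x_\pm=x_0\pm(\ell-C_0)$.

Start from $U_i^0=x_-$ and $V_i^0=x_+$. Writing $\xi_{ij}$ for the score of the edge $ij$, set

$$\tilde U_i^{n+1}=\max_{j:\,ij\in G\setminus F}(\xi_{ij}+\delta-V_j^n),\qquad\tilde V_j^{n+1}=\min_{i:\,ij\in F}(\xi_{ij}-\delta-U_i^n),$$

with $\max\emptyset=-\infty$. Let $U^{n+1}$ and $V^{n+1}$ be the projections of these values onto $[x_-,x_+]$. By induction, $U^n$ increases and $V^n$ decreases with $n$.

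For a non-planted edge and for a planted edge, respectively,

$$\xi_{ij}+\delta-U_i^n-V_j^n\le U_i^{n+1}-U_i^n+(\tilde U_i^{n+1}-x_+)_+,$$

$$U_i^n+V_j^n-\xi_{ij}+\delta\le V_j^n-V_j^{n+1}+(x_--\tilde V_j^{n+1})_+.$$

Let $\hat F$ be the block MAP. Sum the first inequality over both orientations of the edges of $\hat F\setminus F$, and the second over both orientations of the edges of $F\setminus\hat F$. These two graphs have the same degrees, so the potentials on the left cancel. The scores are finite and contribute a nonnegative amount, by optimality of $\hat F$. Therefore

$$2\delta\,|F\triangle\hat F|\le k\sum_i\Big[U_i^{n+1}-U_i^n+V_i^n-V_i^{n+1}+(\tilde U_i^{n+1}-x_+)_++(x_--\tilde V_i^{n+1})_+\Big]. \tag{17}$$

Each summand is a local function. It is uniformly integrable in $N$, because $\int_\Gamma pe^{\xi(w)}$ and $\int_\Gamma\hat pe^{-\xi(w)}$ are finite. We may thus compute its limiting mean on the tree. There the recursion alternates between planted and non-planted edges and never backtracks, so each incoming potential is independent of the weight of its edge.

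Put $A'=\max(e^{x_-/2},e^{-x_+/2})\le Ce^{-\ell/2}$. We claim that, for all $n$ and $x$,

$$\mathbb P(U^n>x)\le A'e^{-x/2}f_+(x),\qquad\mathbb P(V^n<x)\le A'e^{x/2}f_+(x). \tag{18}$$

For $n=0$, and for any $n$ when $x\notin[x_-,x_+]$, either the left side is zero or the right side is at least one. Assume (18) at step $n$. A union bound, (3), and the estimate $f_+(x\pm\delta)\le e^{2\delta}f_+(x)$ give

$$\begin{aligned}\mathbb P(\tilde U^{n+1}>x)&\le\int_\Gamma cp(w)\,\mathbb P\big(V^n<\xi(w)+\delta-x\big)\,dw\le A'e^{-x/2}\mathcal K'f_+(x),\\ \mathbb P(\tilde V^{n+1}<x)&\le\int_\Gamma k\hat p(w)\,\mathbb P\big(U^n>\xi(w)-\delta-x\big)\,dw\le A'e^{x/2}\mathcal K'f_+(x).\end{aligned} \tag{19}$$

On $[x_-,x_+]$ we have $\mathcal K'f_+\le f_+$, which completes the induction.

For $x\notin[x_-,x_+]$ we have $h(\xi-x)\le C_0+|\xi-2x_0|$, and hence $\mathcal K'f_+(x)\le C$. Integrating (19) over these $x$ shows that the last two terms in (17) have mean at most $Ce^{-\ell}$. The increments in (17) have means tending to 0 as $n\to\infty$, by monotonicity and boundedness. We conclude that

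$$\limsup_{N\to\infty}\varrho_N^{\rm(b)}\le C\,\varepsilon^{-3/2}e^{-\ell}. \tag{20}$$

### 5.5 The criterion

**Theorem 2.** Let $k\ge1$, and let $p,\hat p$ be arbitrary.

(i) If $\Lambda\le1$, then $\varrho_N^{\rm(s)}$ and $\varrho_N^{\rm(b)}$ tend to 0. If $\Lambda>1$, then $\varrho_*>0$, so no estimator achieves full recovery.

(ii) Under (14), there are $C$ and $\varepsilon_0>0$, depending only on $k$ and $K$, such that for $0<\varepsilon\le\varepsilon_0$,

$$C^{-1}\varepsilon^{-3/2}e^{-\pi\sigma/(2\sqrt\varepsilon)}\le\lim_N\varrho_N^{\rm(s)}\le\limsup_N\varrho_N^{\rm(b)}\le C\,\varepsilon^{-3/2}e^{-\pi\sigma/(2\sqrt\varepsilon)}.$$

(iii) If $\sigma=0$, so that $\xi$ equals a constant $\xi_0$, then for all $\Lambda>1$,

$$\frac{(\Lambda-1)^2}{8k\Lambda^3\cosh^2(\xi_0/4)}\le\lim_N\varrho_N^{\rm(s)}\le\limsup_N\varrho_N^{\rm(b)}\le4(\Lambda^2-1)^2.$$

*Proof.* Part (ii) follows from Theorem 1, (16) and (20).

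*Lower bound in (iii).* We have $\mathcal Ku(\xi_0/2)=\Lambda u(\xi_0/2)$. Put $b=(\Lambda-1)/(2\Lambda^2\cosh(\xi_0/4))$. Then $u_0(\xi_0/2)\ge b$, and Lemma 5 with $v=\Lambda b$ propagates this bound to every $n$. Hence $u_*(x)\ge b\,\varphi(x-\xi_0/2)$, and (13) gives $\varrho_*\ge\Lambda b^2/(2k)$.

*Upper bound in (iii).* This is the pruning argument of [1, 7]. Consider an edge of $F\setminus\hat F$ whose neighbourhood is a tree. Each of its endpoints starts an alternating path, with weights in $\Gamma$, that reaches the boundary. The limiting error is thus at most $\hat q^2$, where $\hat q$ is the probability of an infinite such path.

This probability is a fixed point of the composed maps (8). Here $\Lambda^2=ck\mu\hat\mu$, so $\hat q\le1-e^{-\Lambda^2\hat q}$. This implies $\hat q\le2(\Lambda^2-1)$.

*Part (i).* Fix $p,\hat p$ and vary $c$, which leaves $\sigma$ unchanged. Parts (ii) and (iii) give $\varrho_*>0$ just above the critical value of $c$. Monotonicity extends this to all $\Lambda>1$.

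For $\Lambda\le1$ we use the first moment argument of [6, 7]. The number of $k$-factors that miss exactly $t$ edges of $F$ is at most

$$\binom{kN/2}t(2t-1)!!\le(kN)^te^{-t(t-1)/(kN)}.$$

By Markov's inequality and (3), each of them is contained in $G$ and at least as likely as $F$ with probability at most $(\Lambda^2/(kN))^t$. The resulting sum over $t\ge\tau N$ tends to 0 for every $\tau>0$. ∎

Part (iii) includes the unweighted model. It fixes the order of that transition, a question raised in [6, Remark 2].

## 6. Examples of results

### 6.1 The exponential model

Take $\hat p(w)=\lambda e^{-\lambda w}$ on $[0,\infty)$, and $p$ uniform on $[0,c]$. Direct integration gives

$$\Lambda=2\sqrt{k/\lambda}\,\big(1-e^{-c\lambda/2}\big),\qquad\sigma^2=4\Big[1-\Big(\frac{c\lambda/4}{\sinh(c\lambda/4)}\Big)^2\Big].$$

The quantity $\lambda\,d\varepsilon/d\lambda$ is strictly decreasing. So the partial recovery phase, when it is not empty, is an interval $(\lambda_-,\lambda_+)$, and $d\varepsilon/d\lambda<0$ at $\lambda_+$.

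The simulations in [1] suggest that $\sqrt{\lambda_+-\lambda}\,\ln\varrho$ has a finite limit as $\lambda\uparrow\lambda_+$, for each of the two estimators. By Theorem 2, both limits exist and equal

$$-\frac{\pi\sigma}2\Big(\frac1{\lambda_+}-\frac c{e^{c\lambda_+/2}-1}\Big)^{-1/2},$$

with $\sigma$ evaluated at $\lambda_+$.

### 6.2 The fully-connected case

Let $G$ be the complete graph. The planted weights are exponential of rate $\lambda$, and the others are exponential of mean $N$. For large $N$, the block MAP is the minimum weight $k$-factor.

**Corollary 1.** Full recovery is possible if and only if $\lambda\ge4k$. As $\lambda\uparrow4k$, the lower and upper limits in $N$ of both errors are within constant factors of

$$(4k-\lambda)^{-3/2}\exp\Big(-\frac{2\pi\sqrt k}{\sqrt{4k-\lambda}}\Big).$$

*Proof.* Replace $cp$ by the constant 1 on $[0,\infty)$. Then $\xi(w)=\ln(k\lambda)-\lambda w$, $\Lambda^2=4k/\lambda$ and $\sigma=2$. Identity (3) holds, and so does (14) near $\lambda=4k$. The displayed expression is (2) for these values, up to constant factors.

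For the lower bounds, consider the sparse model with $cp=(1-1/W)\,\mathbb I_{[0,W]}$. For large $N$, its non-planted density is below $e^{-w/N}/N$. The complete graph can therefore be simulated from it by filling the empty pairs. Apply Theorem 2 and let $W\to\infty$. The parameters $\Lambda$ and $\sigma$ converge, and (14) holds uniformly.

For the upper bounds, the non-planted density is at most $1/N$, so the first moment argument is unchanged. In Section 5.4, non-planted edges with $\xi_{ij}+\delta\le2x_-$ affect no term on the right of (17). The remaining edges form a sparse graph, on whose limiting tree (18) and (19) hold. This gives (20). ∎

For $k=1$, this closes the gap between the bounds of [6], which are stated there for both the bipartite and the unipartite model. It also shows that the expansion found in [5] for the block MAP, including the power $-3/2$, holds for the optimal estimator.

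### 6.3 Hidden Hamiltonian cycle recovery

**Corollary 2.** Theorems 1 and 2 hold with $k=2$, and with the same $\varrho_*$, when $F$ is a uniform Hamiltonian cycle. The block MAP may be taken over Hamiltonian cycles or over all 2-factors.

*Proof.* The local limit is unchanged. The upper bounds for the block MAP use only that $\hat F$ is a 2-factor whose likelihood is at least that of $F$. It remains to replace (10).

If $M$ is a union of $|D|\ge3$ disjoint paths, isolated vertices included, then

$$|\mathcal C(M)|=\frac{2^{|D|-1}(|D|-1)!}{\prod_id_i!}.$$

If $M$ contains a non-spanning cycle, the count is zero. The term $O(1)$ in (11) becomes $O(\ln N)$, which is harmless.

The ratios of these counts give (12) again, provided that no relabelling of $\mathcal T$ can close a cycle. Closing a cycle requires a path of $M$ outside $\mathcal T$ joining two vertices of $\mathcal T$. For fixed $n$ and $r$, such a path of length at most $r$ has probability $o(1)$, by local convergence. A longer one has limiting probability $O((1-\bar\eta)^r)$. Let $r\to\infty$. ∎

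## 7. Perspectives

The criterion of [1] is exact, and it governs the symbol MAP as well as the block MAP. No choice of weights makes the optimal error discontinuous in $c$. The transition is of infinite order precisely when the likelihood ratio is not constant on the common support.

Several questions remain. Theorem 2 determines the errors up to constant factors, and we have not shown that their ratios to (2) converge. We have also not identified the limit of the block MAP error in the partial recovery phase. Finally, the constants degenerate as $\sigma\to0$, and it would be interesting to describe the crossover between the two laws in (2).
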